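\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\WC}{\mathrm{WC}}
\newcommand{\stage}[1]{\medskip\noindent\textbf{#1.}\ }

\begin{document}

\title{Short proofs for spanning trees in Waiter-Client games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the unbiased Waiter-Client game $\WC(n,T_n)$ on the edges of $K_n$, Waiter tries to make Client claim a copy of a given $n$-vertex tree $T_n$. Adamski, Antoniuk, Bednarska-Bzd\k{e}ga, Clemens, Hamann and Mogge proved that, for large $n$, she succeeds within $n+O(\sqrt n)$ rounds if $\Delta(T_n)<(1/3-\eps)n$, and that she fails for some trees with $\Delta(T_n)<(1/2-c)n$. We give short, self-contained proofs of both statements, with better bounds. Waiter wins within $n+5$ rounds whenever $\Delta(T_n)\le n/3-31$, and for large $n$ Client wins for some tree with $\Delta(T_n)<0.473n$.
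\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An unbiased Waiter-Client game on $K_n$ is played in rounds. In each round Waiter selects two free edges. Client takes one of them, which becomes red, and the other one becomes blue. A single edge left over at the end becomes blue as well. For a tree $T_n$ on $n$ vertices, Waiter wins the game $\WC(n,T_n)$ if a red copy of $T_n$ appears, and Client wins otherwise. Games of this kind go back to Beck~\cite{beck}; see~\cite{book} for background.

Let $D(n)$ be the largest integer such that Waiter wins $\WC(n,T_n)$ for all trees with $\Delta(T_n)\le D(n)$. Clemens, Gupta, Hamann, Haupt, Mikala\v{c}ki and Mogge~\cite{fast} showed that she wins within $n$ rounds if $\Delta(T_n)\le c\sqrt n$, for a small constant $c>0$ and large $n$. Adamski, Antoniuk, Bednarska-Bzd\k{e}ga, Clemens, Hamann and Mogge~\cite{source} then proved that
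\[
n/3-o(n)\le D(n)\le 0.499n+o(n).
\]
Their lower bound \cite[Theorem~1.2]{source} says that for every $\eps\in(0,1/3)$ there are $b$ and $n_0$ such that Waiter wins within $n+b\sqrt n$ rounds if $n\ge n_0$ and $\Delta(T_n)<(1/3-\eps)n$. The upper bound is \cite[Theorem~1.3]{source}. We give simpler proofs of both bounds, in the following stronger forms.

\begin{theorem}\label{thm:waiter}
If $T_n$ is a tree on $n$ vertices with $\Delta(T_n)\le n/3-31$, then Waiter can win $\WC(n,T_n)$ within $n+5$ rounds.
\end{theorem}

\begin{theorem}\label{thm:client}
For all sufficiently large $n$, Client wins $\WC(n,T_n)$ for some $n$-vertex tree $T_n$ with $\Delta(T_n)<0.473n$.
\end{theorem}

Theorem~\ref{thm:waiter} gives the lower bound of~\cite{source} with $b=1$ and $n_0=31/\eps$. The original proof develops strategies for several classes of rooted and double-rooted forests, and it relies on the $c\sqrt n$ theorem of~\cite{fast} together with a two-root extension of it. None of this is needed here. Our proof uses three elementary lemmas, all proved below.

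The simplification comes from one count. Take the four vertices of the tree with the most leaf neighbors, and let $\ell$ be the number of leaves at the fourth. Waiter postpones $\ell$ leaves at each of the four, which gives her $4\ell$ spare vertices. To attach these leaves at the end, she has to protect only $3\ell$ of the spare vertices. The other $\ell$ leave enough room to embed the children of every other vertex greedily, however large its degree is. So the only delicate part is a game with at most four stars.

Several ingredients are taken from earlier work. Lemmas~\ref{lem:path} and~\ref{lem:matching} and their strategies are, up to a small change, those of \cite[Section~3.1]{source}, which builds on~\cite{fast}. The two kinds of moves in Lemma~\ref{lem:stars} appear in both papers. From~\cite{source} we also take the rule of serving the largest demands first, and the idea of starting with the subtree that connects the important vertices, with its long paths cut out. Postponing leaves is a standard device, see e.g.~\cite{kriv}. What is new is the count above and the invariant of Lemma~\ref{lem:stars} that makes it work. For Theorem~\ref{thm:client} we keep the random strategy of~\cite{source} and replace its analysis by a single supermartingale.

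\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:forests} contains the three lemmas. Theorems~\ref{thm:waiter} and~\ref{thm:client} are proved in Sections~\ref{sec:forcing} and~\ref{sec:avoiding}. Section~\ref{sec:concluding} lists what is left open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $v(G)$ for the number of vertices of a graph $G$. The length of a path is its number of edges. An edge of $K_n$ is \emph{colored} if it is red or blue, and \emph{free} otherwise. Waiter builds her copy of a tree step by step, and once a vertex of the tree is embedded we identify it with its image in $K_n$.

Suppose that a set $X\subseteq V(K_n)$ has been specified. A vertex $u\notin X$ is \emph{clean} if all edges between $u$ and $X$ are free. It is \emph{almost clean} if at most one of these edges is colored.

\subsection{Probabilistic tools}
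The only result we use without proof is the Azuma--Hoeffding inequality (see e.g.~\cite[Section~2.4]{jlr}). It is needed only for Theorem~\ref{thm:client}.

\begin{lemma}\label{lem:azuma}
Let $Z_0,\dots,Z_m$ be a supermartingale with $|Z_i-Z_{i-1}|\le c$ for all $i$. Then $\Prob(Z_m-Z_0\ge t)\le\exp\bigl(-t^2/(2mc^2)\bigr)$ for every $t>0$.
\end{lemma}

\section{Forcing paths, matchings and stars}\label{sec:forests}

All three lemmas apply to a game that is already in progress.

\subsection{Forcing a path and a small matching}
The first strategy uses one P\'osa rotation~\cite{posa}.

\begin{lemma}\label{lem:path}
Let $W$ be a set of $k\ge7$ vertices, and let $y,z\notin W$ be distinct. Suppose that all edges inside $W$ are free and at most one edge between $W$ and $\{y,z\}$ is colored. Then in $k+2$ rounds, playing inside $W\cup\{y,z\}$, Waiter can force a red path from $y$ to $z$ whose set of inner vertices is $W$.
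\end{lemma}

\begin{proof}
Choose $w\in W$ so that all edges between $W\setminus\{w\}$ and $\{y,z\}$ are free. In the first two rounds Waiter offers edges from $w$ to $W$, obtaining a red path of length two with middle vertex $w$. As long as some vertex of $W$ is off the path, she offers the two edges joining it to the ends of the path. These are free, since inside $W$ a vertex off the path can have a colored edge only to $w$. After $k-1$ rounds there is a red path $v_1\dots v_k$ on $W$, where $v_1$ was added last and $w=v_j$ with $1<j<k$.

There are at least $k-5\ge2$ indices $i\in\{3,\dots,k-1\}\setminus\{j,j+1\}$, and $v_1v_i$ is free for each of them. Waiter offers two such edges; let $v_1v_i$ become red. Now both
\[
v_k\dots v_2v_1\qquad\text{and}\qquad v_k\dots v_i\,v_1\dots v_{i-1}
\]
are red paths on $W$, and $v_1,v_{i-1},v_k,w$ are distinct. Waiter offers $yv_k$ and $zv_k$, and by symmetry $yv_k$ becomes red. She then offers $zv_1$ and $zv_{i-1}$, either of which completes the path.
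\end{proof}

\begin{lemma}\label{lem:matching}
On a copy of $K_{4,4}$ with at most one colored edge, Waiter can force a red perfect matching in five rounds.
\end{lemma}

\begin{proof}
Label the two sides $x_1,\dots,x_4$ and $u_1,\dots,u_4$ so that all edges other than $x_1u_1$ are free. Waiter offers in turn the pairs
\[
\{x_1u_2,\,x_2u_1\},\qquad \{x_1u_3,\,x_1u_4\},\qquad \{x_3u_1,\,x_4u_1\}.
\]
Relabeling after each round if necessary (after the first round, by exchanging the sides), we may assume that Client always takes the first edge. Next she offers $x_2u_4$ and $x_4u_4$. Let $x_iu_4$ become red, where $\{i,j\}=\{2,4\}$. Finally she offers $x_ju_2$ and $x_ju_3$. Client matches $x_j$ to one of $u_2,u_3$, and $x_1$ has a red edge to the other. With $x_3u_1$ and $x_iu_4$, this is a perfect matching.
\end{proof}

\subsection{Forcing star forests}
The next lemma is the source of the constant $1/3$.

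\begin{lemma}\label{lem:stars}
Let $X$ and $U$ be disjoint vertex sets, let $q\ge0$ be an integer, let $d\colon X\to\{0,\dots,q\}$, and put $m=\sum_{x\in X}d(x)$. Suppose that $|U|>m$, all vertices of $U$ are almost clean, and at least $3q$ of them are clean. Then in $m$ rounds, playing between $X$ and $U$, Waiter can force vertex-disjoint red stars, one with center $x$ and $d(x)$ leaves in $U$ for each $x\in X$, so that the remaining vertices of $U$ are still almost clean.
\end{lemma}

\begin{proof}
We use induction on $q+m$. For $q=0$ there is nothing to prove. Let $q\ge1$ and $Y=\{x\in X: d(x)=q\}$.

Suppose that $|Y|\ge3$. Then $|U|>m\ge3q$, so there is $u\in U$ such that $U\setminus\{u\}$ contains $3q$ clean vertices. As $u$ is almost clean, Waiter can offer two free edges between $u$ and $Y$. If Client takes $xu$, we remove $u$ from $U$, decrease $d(x)$ by one, and apply induction with the same $q$.

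Suppose that $|Y|\le2$, and take three clean vertices $u_1,u_2,u_3\in U$. If $|Y|=2$, Waiter first offers the two edges between $u_1$ and $Y$, so that one vertex of $Y$ gains a leaf. If some $x\in Y$ has not gained a leaf, she offers $xu_2$ and $xu_3$. Now each vertex of $Y$ has gained one leaf. We remove these leaves from $U$ and decrease $d$ by one on $Y$. All vertices left in $U$ are almost clean and at least $3(q-1)$ are clean, so induction applies with $q-1$.
\end{proof}

\section{Forcing spanning trees of large maximum degree}\label{sec:forcing}

We now prove Theorem~\ref{thm:waiter}. Write $T=T_n$ and $\Delta=\Delta(T)$, so that $n\ge3\Delta+93$.

Let $\lambda(v)$ be the number of leaves of $T$ adjacent to $v$. If at least four vertices have $\lambda(v)>0$, let $X$ consist of four vertices with the largest values of $\lambda$, and let $\ell\ge1$ be the least of these four values. Otherwise let $X$ consist of the at most three vertices with $\lambda(v)>0$, and let $\ell=0$. In both cases $\ell\le\Delta$, the set $X$ contains no leaf of $T$, and
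\begin{equation}\label{eq:leaves}
\lambda(v)\le\ell\quad\text{for every }v\notin X.
\end{equation}
Let $T'$ be obtained from $T$ by deleting $\ell$ leaves at each vertex of $X$. Then $v(T')=n-4\ell$.

Root $T$ at a vertex of $X$, and let $S\subseteq T'$ be the subtree formed by the vertices of $X$ and their ancestors. All leaves of $S$ lie in $X$. Hence no vertex has more than three children in $S$, and at most two vertices have degree at least three in $S$. The latter vertices and those of $X$, at most six in total, cut $S$ into at most five paths. From each of these paths that has length at least $10$, remove the two ends, and call the resulting path a \emph{link}. The links are vertex-disjoint, avoid $X$, and have at least seven inner vertices each.

Let $F$ be the forest obtained from $S$ by deleting the inner vertices of all links. Then $X\subseteq V(F)$ and $v(F)\le 6+5\cdot8=46$. The two ends of a link have, between them, exactly one child in $F$.

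\subsection*{Strategy description}
Waiter sets aside a \emph{reserve} $R$ of $3\ell$ vertices of $K_n$. A vertex of $K_n$ is \emph{available} if it is neither in $R$ nor used by the embedding. It is \emph{fresh} if, in addition, all edges at it are free. Let $A$ be the current set of available vertices. Throughout Stages~I--IV the reserve consists of $3\ell$ unused vertices. Since $n-3\ell=v(T')+\ell$, during these stages we have
\begin{equation}\label{eq:count}
|A|=\ell+|\{v\in V(T'): v\text{ is not yet embedded}\}|.
\end{equation}

\stage{Stage I}
Waiter embeds $F$, parents before children. A vertex with no parent in $F$ is mapped to a fresh vertex. To embed a child of $p$, she offers two free edges $pu$ and $pu'$ and maps the child to the vertex Client chooses. Here $u$ and $u'$ are fresh, with one exception: if $p\notin X$ and $\ell\ge1$, she takes $u'$ from $R$, and if Client chooses $u'$, then $u$ replaces it in $R$. In an exceptional round the blue edge therefore ends in $R$.

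\stage{Stage II}
Using Lemma~\ref{lem:stars}, she embeds the children in $T'-V(S)$ of the vertices of $X$.

\stage{Stage III}
Using Lemma~\ref{lem:path}, she embeds the links. If $\ell=0$, she stops here.

\stage{Stage IV}
She embeds the rest of $T'$ greedily.

\stage{Stage V}
Using Lemmas~\ref{lem:stars} and~\ref{lem:matching}, she attaches the $4\ell$ deleted leaves.

\subsection*{Strategy discussion}
We check that each stage can be carried out. The words clean and almost clean refer to the set $X$ chosen above.

\stage{Stage I analysis}
At the start there are $n-3\ell\ge3(\Delta-\ell)+93$ fresh vertices, and each of the at most $46$ vertices of $F$ costs at most two of them. So Waiter does not run out of fresh vertices.

A colored edge between an embedded vertex $p$ and an unused vertex can only be the blue edge of a round in which a child of $p$ was embedded. Since $p$ has at most three children in $F$, there are at most two such edges whenever Waiter is about to embed a child of $p$. In an exceptional round $|R|\ge3$, so she finds $u'\in R$ with $pu'$ free. At the end of the stage the following holds.
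\begin{enumerate}[label=(I.\arabic*)]
\item\label{I1} All vertices of $R$ are clean, and more than $3(\Delta-\ell)$ vertices are fresh.
\item\label{I2} Each available vertex is incident with at most one colored edge. The other end of such an edge lies in $F$, and it lies in $X$ if $\ell\ge1$.
\item\label{I3} For each link, at most one colored edge joins $A$ to the ends of the link.
\end{enumerate}

\stage{Stage II analysis}
For $x\in X$, let $d(x)$ be the number of children of $x$ in $T'-V(S)$. Then $d(x)\le q:=\Delta-\ell$. By \ref{I1} and \ref{I2}, all vertices of $A$ are almost clean and more than $3q$ are clean. Moreover $|A|>\sum_{x\in X}d(x)$. For $\ell\ge1$ this follows from~\eqref{eq:count}, and for $\ell=0$ it follows from $|X|\le3$ and $|A|>3q$. Thus Lemma~\ref{lem:stars} applies with $U=A$. Afterwards all available vertices are almost clean, and all vertices of $R$ are still clean.

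\stage{Stage III analysis}
Waiter treats the links one at a time. For a link with ends $y,z$ and $k$ inner vertices, she picks a set $W$ of $k$ available vertices, which exists by~\eqref{eq:count}. Every edge offered in Stage~II meets $X$, and every edge offered for an earlier link has both ends in that link. Hence, by \ref{I2} and \ref{I3}, all edges inside $W$ are free and at most one edge between $W$ and $\{y,z\}$ is colored. So Lemma~\ref{lem:path} applies.

Now $S$ is embedded, together with all children in $T'$ of the vertices of $X$. If $\ell=0$, the parent of every leaf of $T$ is in $X$, so all other vertices of $T$ are in $S$, and the copy of $T=T'$ is complete. From now on let $\ell\ge1$.

\stage{Stage IV analysis}
The embedded vertices form a subtree of $T'$ that contains the root. As long as this subtree is not all of $T'$, Waiter picks an embedded vertex $p$ with unembedded children in $T'$, and embeds all of them as follows.

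Note that $p\notin X$. Suppose that $a$ of its unembedded children are leaves of $T$ and $b$ are not. Each of the latter lies outside $X$, so it has a child in $T'$, which is also unembedded. By~\eqref{eq:count} and~\eqref{eq:leaves},
\[
|A|\ge\ell+a+2b\ge2(a+b).
\]
By \ref{I2} and the moves made since Stage~I, every colored edge at an available vertex leads to $X$ or to a vertex picked earlier in this stage. Thus all edges between $p$ and $A$ are free. Waiter offers $a+b$ pairs of them and maps the children to the $a+b$ vertices Client chooses.

\stage{Stage V analysis}
Now $|A|=\ell$ by~\eqref{eq:count}. No edge at $X$ was offered in Stages~III and~IV, so the vertices of $A$ are almost clean and those of $R$ are clean. Choose a set $R_0$ of three vertices of $R$, and let $U=A\cup(R\setminus R_0)$. Then $|U|=4(\ell-1)+1$, and $U$ contains $3(\ell-1)$ clean vertices. By Lemma~\ref{lem:stars} with $q=\ell-1$, Waiter can attach $\ell-1$ leaves from $U$ to each of the four vertices of $X$. One vertex $u\in U$ remains, and it is almost clean. So at most one edge between $X$ and $R_0\cup\{u\}$ is colored, and Lemma~\ref{lem:matching} gives a red perfect matching between these two sets. This completes the copy of $T$.

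\medskip

All red edges belong to this copy, except one for each link and at most one from Stage~V. Hence Waiter has used at most $(n-1)+5+1=n+5$ rounds. \qed

\section{Avoiding spanning trees of large maximum degree}\label{sec:avoiding}

Let $s=\lceil0.472n\rceil$. Take a path on $n-2s$ vertices and attach $s$ leaves to each of its ends. For large $n$ this tree has maximum degree $s+1<0.473n$, so Theorem~\ref{thm:client} follows from the next statement.

\begin{theorem}\label{thm:twostars}
For large $n$, Client can ensure that the red graph does not contain two vertex-disjoint stars with at least $0.472n$ leaves each.
\end{theorem}

\begin{proof}
The game is finite and has perfect information, so it suffices to show that every fixed strategy of Waiter fails in some play. Order the vertices of $K_n$, and let Client play at random as in~\cite{source}. Offered two edges $xv$ and $yv$ with $x<y$, he takes $yv$ with probability $3/5$. Offered two disjoint edges, he tosses a fair coin.

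At any moment let $r(e)$ be $1$, $0$ or $3/5$ according as the edge $e$ is red, blue or free. Fix vertices $x<y$ and put
\[
Z=\sum_{v\ne x,y}g(v),\qquad\text{where}\quad g(v)=9\,r(xv)+5\bigl(1-r(xv)\bigr)r(yv).
\]
We have $0\le g(v)\le9$, and $g(v)$ is affine and non-decreasing in each of $r(xv)$ and $r(yv)$. If both edges are free, then $g(v)=33/5$. In particular $Z\le6.6n$ at the start.

Whatever Waiter offers, $g(v)$ does not increase in expectation. If neither $xv$ nor $yv$ is offered, it does not change. If exactly one of them is offered, that edge turns red with probability at most $3/5$, so its value of $r$ does not increase in expectation. If both are offered, the expected new value of $g(v)$ is $\frac25\cdot9+\frac35\cdot5=\frac{33}5$.

In at most $2n$ rounds Waiter offers an edge at $x$ or $y$. Only these rounds change $Z$, each by at most $18$. Let $Z_0$ be the initial value of $Z$ and $Z_i$ its value after the $i$th such round, with the sequence kept constant after the last one. Whether a round is of this kind is known before Client chooses, so $Z_0,\dots,Z_{2n}$ is a supermartingale. By Lemma~\ref{lem:azuma},
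\[
\Prob(Z_{2n}\ge6.608n)\le\exp\left(-\frac{(0.008n)^2}{4n\cdot18^2}\right)=o(n^{-2}).
\]
An edge left over at the end turns blue, which cannot increase $Z$. By the union bound, some play ends with $Z<6.608n$ for all pairs $x<y$.

Suppose that this play produces two stars as in the statement, with centers $x<y$. Then $g(v)=9$ for each leaf of the star at $x$, and $g(v)\ge5$ for each leaf of the star at $y$. Hence $Z\ge14\cdot0.472n=6.608n$, a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

Theorems~\ref{thm:waiter} and~\ref{thm:client} give $\lfloor n/3\rfloor-31\le D(n)<0.473n$ for large $n$. They do not settle the conjecture from~\cite{source} that $D(n)/n$ converges. The full strength of our degree condition is used only in Stage~II, so the game with at most four stars is the natural place to look for a better lower bound.

For $\Delta(T_n)\le c\sqrt n$ and large $n$, it is known that $n$ rounds suffice and are sometimes necessary~\cite{fast}. We do not know whether $n+5$ can be replaced by $n$ in Theorem~\ref{thm:waiter}. The separate result of~\cite{source} on the Client-Waiter version of the game is not considered here.

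\end{document}
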